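\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand\la{\lambda}

\title{Narayana polynomials of Coxeter groups and\\
Hall-Littlewood symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lassalle obtained Narayana polynomials by specializing row Hall-Littlewood functions, and asked for an analogue in type $B$. We solve this problem and extend his theorem to all Weyl groups and, in a weighted form, to all finite irreducible Coxeter groups. We determine the groups for which each form of the identity exists.
\end{abstract}

\section{Introduction}

Let $W$ be a finite irreducible Coxeter group of rank $n$, with reflection representation $V$ and Coxeter number $h$. Writing $V^w$ for the fixed space of $w$, we define $N_W(r;z)$ by
\begin{equation}\label{def}
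N_W(r;1-q)=\frac{1}{|W|}\sum_{w\in W}\det(1-qw)\,r^{\dim V^w}.
\end{equation}
Then $N_W(z)=N_W(h+1;z)$ is the Narayana polynomial of $W$. The values $r=mh+1$ give the Fuss-Narayana polynomials~\cite{At,FR}. For instance
\begin{gather*}
N_{A_{n-1}}(z)=C_n(z)=\sum_{k=1}^n\frac1n\binom{n}{k-1}\binom nk z^{k-1},\qquad
N_{B_n}(z)=\sum_{k=0}^n\binom nk^2z^k,\\
N_{F_4}(z)=1+24z+55z^2+24z^3+z^4.
\end{gather*}

Let $P_r(X;q)$ be the row Hall-Littlewood function. Lassalle~\cite[Theorem 2]{La} proved
\begin{equation}\label{las}
C_r(1-q)=\frac{1}{r+1}P_r(1^{r+1};q).
\end{equation}
He asked whether $N_{B_n}$ is also a specialization of a classical symmetric function, and proposed the Hall-Littlewood polynomial of type $B$ as a candidate~\cite[Section 8]{La}. We know of no earlier answer. Our aim is to extend \eqref{las} to every $W$.

Suppose that $W$ is a Weyl group. Let $c_1,\ldots,c_n$ be the coefficients of the highest root, and $c_0=1$. In Section 3 we show that for every $r$ prime to $h$,
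\[N_W(r;1-q)=\frac{n!}{|W|}\sum_{\zeta_i^{c_i}=1}P_r(\zeta_0,\ldots,\zeta_n;q).\]
In type $A$ the sum has one term and we recover \eqref{las}. In all types we also obtain $N_W$ from a single evaluation of $P_r$, at an explicit alphabet whose letters are roots of unity times powers of $q$.

Section 4 answers Lassalle's question twice, with the ordinary function and with the polynomial $P^B_r$ of type $B$. With $\mathrm i=\sqrt{-1}$ we have
\begin{align*}
P_{2n+1}(1^{n+1},(-1)^n;q)&=N_{B_n}(1-q^2),\\
P^B_{4n+2}(\mathrm i,\mathrm i^2,\ldots,\mathrm i^{2n+1};q)&=-(1+q)\,N_{B_n}(1-q^4).
\end{align*}
In Section 5 we prove that one alphabet of complex numbers can serve for all $r$ prime to $h$ only in types $A$ and $B$. In Section 6 we give a weighted sum for the non-crystallographic groups, and prove that an unweighted one exists only for Weyl groups. Section 7 contains a graded refinement for $B_n$, $F_4$ and $G_2$.

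Our starting point is the description of Narayana numbers by lattice points of an alcove, due to Athanasiadis~\cite{At} after work of Haiman~\cite{Ha} and Sommers~\cite{So}. The link with the exterior powers in \eqref{def} is due to Armstrong, Reiner and Rhoades~\cite{ARR}. Section 2 recalls this known material, from which Section 3 follows quickly.

\section{Preliminary identities}

Let $1=m_1\le\cdots\le m_n=h-1$ be the exponents of $W$. We put
\[M_k(t)=\frac1{|W|}\sum_{w\in W}\mathrm{tr}(\wedge^kw)\frac{\det(1-tw)}{\det(1-yw)},
\qquad D=\prod_{i=1}^n(1-y^{m_i+1}).\]
The theorems of Solomon~\cite{Sol} and of Reiner and Shepler~\cite[Section 2]{RS} give respectively
\begin{equation}\label{mol}
M_0(t)=\frac1D\prod_{i=1}^n(1-ty^{m_i}),\qquad
M_1(t)=\frac{y-t}{D}\Big(\sum_{i=1}^ny^{m_i-1}\Big)\prod_{i=1}^{n-1}(1-ty^{m_i}).
\end{equation}
Since $w$ is orthogonal, $\mathrm{tr}(\wedge^{n-k}w)=\det(w)\,\mathrm{tr}(\wedge^kw)$. Hence
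\begin{equation}\label{dual}
M_{n-k}(t)=(-t)^nM_k(1/t).
\end{equation}

Write $N_W(r;1-q)=\sum_j(-q)^jK_j(r)$. Then $K_j(r)$ is the limit of $M_j(y^r)$ as $y\to1$, so that
\begin{equation}\label{kirk}
\begin{gathered}
|W|\,K_0(r)=\prod_{i=1}^n(r+m_i),\qquad |W|\,K_n(r)=\prod_{i=1}^n(r-m_i),\\
|W|\,K_1(r)=n(r-1)\prod_{i=1}^{n-1}(r+m_i).
\end{gathered}
\end{equation}
The two leading terms of $K_j$ come from the identity and the $nh/2$ reflections. They are
\begin{equation}\label{lead}
|W|\,K_j(r)=\binom nj\Big(r^n+\frac h2(n-2j)r^{n-1}+\cdots\Big).
\end{equation}

An element of $\wedge V$ fixed by a reflection lies in the exterior algebra of its hyperplane. Therefore any reflection subgroup $W'$ satisfies
\begin{equation}\label{ste}
\frac1{|W'|}\sum_{w\in W'}\det(1-qw)=(1-q)^{\dim V^{W'}}.
\end{equation}

\begin{lem}
We have $N_W(1;z)=1$ and $N_W(r;z)=1+\frac n2(r-1)z+O(z^2)$.
\end{lem}
\begin{proof}
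The first assertion is \eqref{ste} for $W'=W$. With $z=1-q$, the term of $w$ in \eqref{def} is divisible by $z^{\dim V^w}$. So the constant term of $N_W(r;z)$ is independent of $r$, and the coefficient of $z$ is an affine function of $r$ vanishing at $1$.

Let $\ell$ run over the lines which are intersections of reflecting hyperplanes, and let $W_\ell$ be the pointwise stabilizer of $\ell$. By \eqref{ste} applied to $W_\ell$ acting on $\ell^\perp$, the slope of this function is $\sum_\ell|W_\ell|/|W|$. The half-lines of these lines form $n$ orbits, one for each edge of a chamber. Hence the slope is $n/2$.
\end{proof}

For a Weyl group, let $Q\subset\Lambda$ be the coroot and coweight lattices and $f=|\Lambda/Q|$. Then $|W|=n!\,f\,c_0\cdots c_n$~\cite[Section 4.9]{Hu}, and every prime factor of $f$ divides $h$. We denote by $[u^r]$ the coefficient of $u^r$, and put
\[\phi_q(u)=\frac{1-qu}{1-u}=1+(1-q)\sum_{a\ge1}u^a.\]

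\begin{lem}
For any Weyl group and any $r\ge1$ prime to $h$ we have
\[f\,(1-q)\,N_W(r;1-q)=[u^r]\prod_{i=0}^n\phi_q(u^{c_i}).\]
\end{lem}
\begin{proof}
For such $r$, the element $w$ has $r^{\dim V^w}$ fixed points on $Q/rQ$~\cite{Ha,So}. Since $r$ is prime to $f$, the $W$-module $\Lambda/rQ$ is the direct sum of $Q/rQ$ and of the trivial module $\Lambda/Q$. Its permutation character is therefore $f\,r^{\dim V^w}$.

The closed fundamental alcove, dilated by $r$, is a strict fundamental domain for $W\ltimes rQ$. The stabilizer of one of its points is generated by the reflections in the walls containing that point~\cite[Section 4.8]{Hu}. Thus the orbits of $W$ on $\Lambda/rQ$ correspond to the solutions of
\[c_0a_0+\cdots+c_na_n=r\]
in nonnegative integers. If $s$ of the $a_i$ are nonzero, the stabilizer in $W$ is a reflection subgroup whose fixed space has dimension $s-1$. By Frobenius reciprocity and \eqref{ste}, this orbit contributes $(1-q)^{s-1}$ to $f\,N_W(r;1-q)$.
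\end{proof}

\section{Specializations for Weyl groups}

For a finite alphabet $X$, the row Hall-Littlewood functions are given by~\cite[Section III.2]{Ma}
\begin{equation}\label{gen}
1+(1-q)\sum_{r\ge1}P_r(X;q)u^r=\prod_{x\in X}\phi_q(xu).
\end{equation}
Let $L$ be the least common multiple of the $c_i$. We define an alphabet of $L(n+1)$ letters, counted with multiplicity, by
\[X_W=\bigcup_{i=0}^n\{\zeta q^j:\ \zeta^{c_i}=1,\ 0\le j<L/c_i\}.\]

\begin{theo}
For any irreducible Weyl group and any $r\ge1$ prime to $h$ we have
\begin{align}
N_W(r;1-q)&=\frac{n!}{|W|}\sum_{\zeta_i^{c_i}=1}P_r(\zeta_0,\ldots,\zeta_n;q),\label{sum}\\
N_W(r;1-q^L)&=\frac{1-q}{f\,(1-q^L)}\,P_r(X_W;q).\label{one}
\end{align}
\end{theo}
\begin{proof}
The series expansion of $\phi_q$ gives
\begin{equation}\label{mean}
\frac1c\sum_{\zeta^c=1}\phi_q(\zeta u)=\phi_q(u^c).
\end{equation}
We substitute this in Lemma 2 and use \eqref{gen}. Since $f\,c_0\cdots c_n=|W|/n!$, we get \eqref{sum}.

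For $c$ dividing $L$ we also have the telescoping product
\[\prod_{\zeta^c=1}\prod_{j=0}^{L/c-1}\phi_q(\zeta q^ju)
=\prod_{\zeta^c=1}\frac{1-\zeta q^{L/c}u}{1-\zeta u}=\phi_{q^L}(u^c).\]
Hence \eqref{one} follows from \eqref{gen} and Lemma 2, the latter written with $q^L$ in place of $q$.
\end{proof}

For $W=A_r$ we have $h=f=r+1$ and all $c_i$ equal $1$. Lemma 2 gives
\[N_{A_r}(r;z)=\frac1{r+1}\sum_k\binom{r+1}{k}\binom{r-1}{k-1}z^{k-1}=C_r(z).\]
Thus both formulas reduce to \eqref{las}. For $D_n$, four of the $c_i$ equal $1$ and the others equal $2$. We obtain
\[P_{2n-1}(1^{n+1},(-1)^{n-3},q,q,q,q;\,q)=4(1+q)\,N_{D_n}(1-q^2).\]

\section{Two specializations in type $B$}

Trivially $N_{B_n}(z)$ is the elementary function $e_n$ of $n$ letters $1$ and $n$ letters $z$. We therefore take Lassalle's problem in the strict sense of \eqref{las}: the letters must be constants, and the variable must come from the Hall-Littlewood parameter.

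The even and odd parts of $\phi_q$ are given by
\begin{equation}\label{par}
\phi_q(u)=\phi_q(u^2)+\frac{(1-q)u}{1-u^2}.
\end{equation}
For $B_n$ we have $f=2$, two of the $c_i$ equal $1$, and the others equal $2$. The odd part of $\phi_q(u)^2$ is $2(1-q)u\,\phi_q(u^2)/(1-u^2)$, so Lemma 2 yields
\begin{equation}\label{nb}
N_{B_n}(2m+1;1-q)=[v^m]\frac{\phi_q(v)^n}{1-v}=\sum_{k=0}^n\binom nk\binom mk(1-q)^k.
\end{equation}
This holds for all $m\ge0$, because the outer expressions are polynomials in $m$.

\begin{theo}
For $m\ge0$ we have
\[P_{2m+1}(1^{n+1},(-1)^n;q)=N_{B_n}(2m+1;1-q^2).\]
\end{theo}
\begin{proof}
For this alphabet the product \eqref{gen} is $\phi_q(u)\,\phi_{q^2}(u^2)^n$. By \eqref{par} its odd part is $(1-q)u\,\phi_{q^2}(u^2)^n/(1-u^2)$. We conclude by \eqref{nb}.
\end{proof}

\noindent\textit{Remark: }This alphabet is $(1,y,\ldots,y^{2n})$ at $y=-1$. The passage from type $A$ to type $B$ at $y=-1$ is familiar from the cyclic sieving phenomenon of Reiner, Stanton and White~\cite{RSW}. See also Cigler~\cite{Ci}.

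\medskip
We turn to the Hall-Littlewood polynomial of the root system $B_l$ and the weight $(r,0,\ldots,0)$, with $r\ge1$~\cite[Section 10]{Ma2}. Put $Y=\{1,x_1^{\pm1},\ldots,x_l^{\pm1}\}$. Macdonald's formula, summed over the orbit of this weight, reads
\[P^B_r(x_1,\ldots,x_l;q)=\sum_{a\in Y\setminus\{1\}}a^r
\prod_{b\in Y\setminus\{a,1/a\}}\frac{1-qb/a}{1-b/a}.\]
It is a Laurent polynomial in the $x_i$. One-row polynomials of types $B$, $C$, $D$ are studied in~\cite{La2}. We need only the following fact, which we prove directly.

\begin{lem}
For even $r\ge2$ we have $(1-q)P^B_r(x;q)=[u^r]\,G(u)$, where
\[G(u)=\frac{1-u^2}{1-qu^2}\prod_{a\in Y}\phi_q(au).\]
\end{lem}
\begin{proof}
We may take $x$ and $q$ generic. We have
\[G(u)=\Big(1+\frac{(1-q)u}{1-qu^2}\Big)\prod_{i=1}^l\phi_q(x_iu)\phi_q(u/x_i).\]
This function is bounded at infinity and has simple poles.

At the pole $u=1/a$, with $a\in Y\setminus\{1\}$, the factor $\phi_q(u/a)$ cancels $(1-u^2)/(1-qu^2)$. So these poles together contribute $(1-q)P^B_r(x;q)$ to the coefficient of $u^r$.

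When $qu^2=1$ we have $\phi_q(x_iu)\phi_q(u/x_i)=q$. Hence the two remaining poles contribute $q^l(1-q)u/(1-qu^2)$, which is odd in $u$.
\end{proof}

\begin{theo}
For $m\ge0$ we have
\[P^B_{4m+2}(\mathrm i,\mathrm i^2,\ldots,\mathrm i^{2n+1};q)=-(1+q)\,N_{B_n}(2m+1;1-q^4).\]
\end{theo}
\begin{proof}
The alphabet $Y$ consists of $n$ copies of $\{1,\mathrm i,-1,-\mathrm i\}$ and of the letters $\mathrm i$, $-\mathrm i$ and $\varepsilon=(-1)^n$. Therefore
\[G(u)=\Big(1+\frac{(1-q)\varepsilon u}{1-qu^2}\Big)\,\phi_{q^2}(-u^2)\,\phi_{q^4}(u^4)^n.\]
The even part of the first factor is $1$. By \eqref{par}, the terms of $G$ of degree $2$ modulo $4$ add up to
\[-(1-q^2)\,u^2\,\frac{\phi_{q^4}(u^4)^n}{1-u^4}.\]
It remains to apply Lemma 3 and \eqref{nb}.
\end{proof}

The two formulas announced in the Introduction are the case $m=n$.

\section{Constant alphabets}

In type $B$, Theorem 2 avoids both the sum in \eqref{sum} and the letters depending on $q$ in \eqref{one}. No further type allows this.

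\begin{theo}
Let $X$ be a finite alphabet of complex numbers, $d$ a positive integer and $\kappa(q)\ne0$. Suppose that
\[P_r(X;q)=\kappa(q)\,N_W(r;1-q^d)\]
for all $r\ge1$ prime to $h$. Then $W$ is of type $A$ or $B$.
\end{theo}
\begin{proof}
We may assume $n\ge2$. The case $r=1$ shows that $\kappa$ is a constant. Let $e_k$ and $h_k$ be the elementary and complete functions of $X$. By \eqref{gen} the hypothesis reads
\begin{equation}\label{hyp}
\sum_{k=0}^r(-q)^ke_kh_{r-k}=\kappa\,(1-q)\sum_{j=0}^n(-q^d)^jK_j(r).
\end{equation}

Let $k$ be the even element of $\{d,d+1\}$. By the Chinese remainder theorem, there are infinitely many $r$ such that $r$ and $r+k$ are both prime to $h$. The constant term of \eqref{hyp} gives $h_r=\kappa K_0(r)$. The coefficient of $q^k$ in \eqref{hyp}, written for $r+k$, then gives
\[e_kK_0(r)=\begin{cases}
\pm K_1(r+k)&\text{if } d\ge2,\\
K_1(r+2)+K_2(r+2)&\text{if } d=1.
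\end{cases}\]
This is an identity of polynomials in $r$, and its right-hand side is nonzero by \eqref{lead}.

For $d\ge2$ we compare zeros by means of \eqref{kirk}. We obtain
\[(m_1,\ldots,m_n)=(k-1,\,m_1+k,\ldots,\,m_{n-1}+k).\]
Thus $k=2$ and $m_i=2i-1$, which means $W=B_n$.

For $d=1$ we compare the ratios of the coefficients of $r^{n-1}$ and $r^n$. By \eqref{lead} we obtain
\[\frac{hn}2=2n+\frac h2\Big(n-\frac{4n}{n+1}\Big).\]
Thus $h=n+1$, which means $W=A_n$.
\end{proof}

One might instead keep the evaluation point of \eqref{las} and change the root system. Let $P^R_\la(1;q)$ be the value at the identity of the Hall-Littlewood polynomial of a reduced root system $R$ and a dominant weight $\la$.

\begin{theo}
Fix $R$, $\la$, $d\ge1$ and $\kappa(q)$. If $P^R_{r\la}(1;q)=\kappa(q)N_W(r;1-q^d)$ for infinitely many $r\ge1$, then $W$ is of type $A$.
\end{theo}
\begin{proof}
At $q=0$ the Hall-Littlewood polynomial is a Weyl character. The dimension formula and \eqref{kirk} give the polynomial identity
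\[\prod_\beta\Big(1+r\frac{\langle\la,\beta\rangle}{\mathrm{ht}\,\beta}\Big)
=\frac{\kappa(0)}{|W|}\prod_{i=1}^n(r+m_i),\]
where $\beta$ runs over the positive coroots with $\langle\la,\beta\rangle>0$. So there are $n$ such coroots, and one of them satisfies $\mathrm{ht}\,\beta/\langle\la,\beta\rangle=h-1$.

The support of this $\beta$ contains a simple coroot $\alpha$ with $\langle\la,\alpha\rangle>0$. A saturated chain from $\alpha$ to $\beta$ in the root poset has $\mathrm{ht}\,\beta$ elements, and all of them occur in the product. Hence $h-1\le\mathrm{ht}\,\beta\le n$, which forces type $A$.
\end{proof}

\section{Non-crystallographic groups}

Let $W$ be $H_3$, $H_4$, or $I_2(h)$ with $h\ge5$. For $b\in\{0,\ldots,h-1\}^{n+1}$ we consider the weighted mean
\[P_r^{\,b}(q)=\frac1{h^{n+1}}\sum_{\zeta_i^h=1}\zeta_0^{-b_0}\cdots\zeta_n^{-b_n}\,P_r(\zeta_0,\ldots,\zeta_n;q).\]
For $k=j=0$ and for $1\le j\le k\le n$, we choose a vector $b(k,j)$ with $k+1$ nonzero entries and sum $jh+1$. This is possible because $h\ge n+2$. We define nonnegative integers $\omega_{kj}$ by the following table of $\omega_k(v)=\sum_j\omega_{kj}v^j$, with $\omega_0=1$.
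\[\begin{array}{c|cccc}
&\omega_1&\omega_2&\omega_3&\omega_4\\\hline
I_2(h)&(h-2)v&v&&\\
H_3&12v&15v+8v^2&v+13v^2&\\
H_4&56v&158v+133v^2&60v+494v^2+42v^3&v+215v^2+190v^3
\end{array}\]

\begin{theo}
For these groups and all $m\ge0$ we have
\[N_W(mh+1;1-q)=\sum_{k,j}\omega_{kj}\,P_{mh+1}^{\,b(k,j)}(q).\]
\end{theo}
\begin{proof}
Put $z=1-q$ and $\xi=z/(1-v)$, so that $\phi_q(v)=1+v\xi$. The terms of $\phi_q(u)$ of degree $b_i$ modulo $h$ add up to $\phi_q(u^h)$ if $b_i=0$, and to $zu^{b_i}/(1-u^h)$ otherwise. Hence \eqref{gen} gives
\[(1-v)\sum_{m\ge0}P_{mh+1}^{\,b(k,j)}(q)\,v^m=v^j\xi^k(1+v\xi)^{n-k}.\]

On the other side, Lemma 1 gives the first two coefficients of $N_W(r;z)$. Its leading coefficient is $K_n(r)$, and its value and derivative at $z=1$ are $K_0(r)$ and $K_1(r)$. For $n\le4$ these data determine it. The exponents are $(1,h-1)$, $(1,5,9)$ and $(1,11,19,29)$, so by \eqref{kirk} the polynomial $N_W(mh+1;z)$ is respectively
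\begin{gather*}
1+hmz+\big(h\tbinom m2+m\big)z^2,\\
1+15mz+5m(5m-2)z^2+\tfrac13m(5m-2)(5m-4)z^3,\\
1+60mz+\tfrac12m(465m-149)z^2+m(3m-1)(5m-3)\big(15z^3+\tfrac14(15m-14)z^4\big).
\end{gather*}
These are the $h$-polynomials of~\cite{FR}. It follows that $(1-v)\sum_mN_W(mh+1;z)v^m$ is respectively
\begin{gather*}
1+hv\xi+(v+(h-1)v^2)\xi^2,\\
1+15v\xi+(15v+35v^2)\xi^2+(v+28v^2+21v^3)\xi^3,\\
\begin{split}
1+60v\xi+(158v+307v^2)\xi^2&+(60v+810v^2+480v^3)\xi^3\\
&+(v+275v^2+842v^3+232v^4)\xi^4.
\end{split}
\end{gather*}
In each case this is the expansion of $\sum_k\omega_k(v)\,\xi^k(1+v\xi)^{n-k}$.
\end{proof}

The weights are needed, because a formula of the shape \eqref{sum} characterizes Weyl groups.

\begin{theo}
Let $W$ be a finite irreducible Coxeter group, $c_0,\ldots,c_s$ any positive integers and $\kappa(q)\neq0$. Suppose that
\[\sum_{\zeta_i^{c_i}=1}P_r(\zeta_0,\ldots,\zeta_s;q)=\kappa(q)\,N_W(r;1-q)\]
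for all $r=mh+1$ with $m\ge0$. Then $W$ is a Weyl group.
\end{theo}
\begin{proof}
Here $f$ denotes the number of $c_i$ equal to $1$. The case $r=1$ gives $\kappa=f\,c_0\cdots c_s$, so $f\ge1$. By \eqref{mean}, the coefficient of $z^k$ in $f\,N_W(r;z)$ counts the solutions of $\sum c_ia_i=r$ in nonnegative integers with $k+1$ nonzero entries. Taking $r$ large, we get $s=n$.

Let $r$ tend to infinity with $r\equiv1$ modulo $h\,c_0\cdots c_n$. We compare the leading terms of the coefficients of $z^n$ and of $z$. By \eqref{kirk} and Lemma 1,
\[n!\,f\,c_0\cdots c_n=|W|,\qquad
\sum_{i<j,\ \gcd(c_i,c_j)=1}\frac1{c_ic_j}=\frac{fn}2.\]
Let $\pi$ be the part of the last sum in which $c_i,c_j>1$. The second relation becomes
\begin{equation}\label{pi}
\pi=f\sum_{c_i>1}\Big(\frac12-\frac1{c_i}\Big).
\end{equation}
For $n=2$ its solutions are $(1,1,1)$, $(1,1,2)$, $(1,2,2)$ and $(1,2,3)$. They give $|W|=6,8,8,12$, hence Weyl groups.

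For $H_3$ and $H_4$ we have $f\,c_0\cdots c_n=20$ and $600$. At most four $c_i$ exceed $1$, at least one is divisible by $5$, and at most one is divisible by $3$. The sequence $(1,2,2,3,50)$ violates \eqref{pi}, whose sides are then $51/150$ and $97/150$.

For any other sequence, assign each term of $\pi$ to the larger member $c$ of its pair. An entry $2$ receives nothing, an entry $3$ at most $1/6$, and an entry $4$ at most $1/12$. An entry $c\ge5$ receives at most $3/(2c)\le1/2-1/c$. Equality throughout would require $(1,2,2,2,5)$, which has the wrong product. Hence $\pi<\sum_{c_i>1}(1/2-1/c_i)$, contrary to \eqref{pi}.
\end{proof}

\section{Principal specialization}

The graded version of \eqref{def} is
\[K_W(r;y,t)=\frac1{|W|}\sum_{w\in W}\det(1-tw)\frac{\det(1-y^rw)}{\det(1-yw)}
=\sum_{k=0}^n(-y^r)^kM_k(t).\]
Its coefficients in $-t$ are the graded Kirkman numbers of~\cite{ARR}. For the coincidental groups they have product formulas~\cite{RSS}. This class contains $B_n$ and $G_2$, but not $F_4$.

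In this section we order the integers $(c_0,\ldots,c_n)$ as $(1,2,3,4,2)$ for $F_4$ and $(1,2,3)$ for $G_2$. For $B_n$ we replace them by $(1,2,\ldots,2)$. In all three cases their product is $|W|/n!$.

\begin{theo}
For $W=B_n$, $F_4$ or $G_2$, and any $r\ge1$ prime to $h$, we have
\[K_W(r;y,qy)=\frac{n!}{|W|}\sum_{\zeta_k^{c_k}=1}P_r(\zeta_0,\zeta_1y,\ldots,\zeta_ny^n;q).\]
\end{theo}
\begin{proof}
We write $\phi=\phi_q$ and $M_k=M_k(qy)$. By \eqref{mean} we must show that
\[(1-q)K_W(r;y,qy)=[u^r]\,F(u),\qquad F(u)=\prod_{k=0}^n\phi\big((y^ku)^{c_k}\big).\]

For $B_n$ put $r=2m+1$. In the definition of $K_W$, a positive or negative cycle of length $k$ contributes the factor $(1\mp q^ky^k)(1\mp y^{rk})/(1\mp y^k)$. The mean of these two factors is $1+(1-q^k)\sum_{j=1}^my^{2jk}$. The exponential formula and \eqref{par} give respectively
\begin{align*}
K_W(r;y,qy)&=[v^n]\frac1{1-v}\prod_{j=1}^m\phi(y^{2j}v),\\
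\frac{[u^r]F(u)}{1-q}&=[v^m]\frac1{1-v}\prod_{k=1}^n\phi(y^{2k}v).
\end{align*}
These count the partitions $\mu$ inside an $n\times m$ and an $m\times n$ rectangle, with weight $y^{2|\mu|}$ times a factor $1-q$ for each corner. They agree by conjugation.

For $F_4$ and $G_2$ we expand $F$ in partial fractions. For $r\ge1$ we get
\[\frac{[u^r]F(u)}{1-q}=\sum_{k=0}^ny^{kr}R_k(r),\qquad
R_k(r)=\frac1{c_k}\sum_{\zeta^{c_k}=1}\zeta^{-r}\prod_{j\ne k}\phi\big((\zeta y^{j-k})^{c_j}\big).\]
It suffices to prove $R_k(r)=(-1)^kM_k$ for all integers $r$ prime to $6$. By \eqref{par} we have
\[\psi(a,b):=\frac{\phi(a)\phi(b)-\phi(-a)\phi(-b)}2=\frac{(1-q)(a+b)(1-qab)}{(1-a^2)(1-b^2)}.\]
We abbreviate $D^{-1}\prod_i(1-qy^{a_i})$ to $\langle a_1,\ldots,a_n\rangle$. For $G_2$, with exponents $1,5$, we find
\[R_0=\phi(y^2)\phi(y^6)=\langle2,6\rangle,\qquad R_1=\psi(y^{-1},y^3)=-y(1+y^4)\langle0,2\rangle.\]
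For $F_4$, with exponents $1,5,7,11$, put $S=(1+y^4)(1+y^6)=\sum_iy^{m_i-1}$. We find
\begin{align*}
R_0&=\phi(y^2)\phi(y^6)\phi(y^{12})\phi(y^8)=\langle2,6,8,12\rangle,\\
R_1&=\psi(y^{-1},y^3)\phi(y^8)\phi(y^6)=-yS\,\langle0,2,6,8\rangle,\\
R_3&=\tfrac12\psi(y^{-3},y^{-3})\phi(y^{-4})\phi(y^2)=-y^{13}S\,\langle2,0,-4,-6\rangle,\\
R_4&=\psi(y^{-4},y^{-6})\phi(y^{-6})\phi(y^{-4})=y^{24}\langle0,-4,-6,-10\rangle.
\end{align*}
In $R_3$ the terms $\zeta=\pm\mathrm i$ cancel because $r$ is odd. By \eqref{mol} and \eqref{dual}, each of these six values is $(-1)^kM_k$.

In both types only $R_2(r)$ remains, and it depends only on $r$ modulo $3$. So it is enough to check $\sum_ky^{kr}R_k(r)=K_W(r;y,qy)$ for $r=\pm1$. We have
\[F(u)=1+(1-q)u+\cdots\ \text{ at }0,\qquad F(u)=q^{n+1}-q^n(1-q)u^{-1}+\cdots\ \text{ at }\infty.\]
Hence the sum is $1$ for $r=1$ and $q^n$ for $r=-1$. By \eqref{ste} we have $K_W(1;y,qy)=1$ and
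\[K_W(-1;y,qy)=\frac{(-y)^{-n}}{|W|}\sum_{w\in W}\det(w^{-1}-qy)=q^n.\qedhere\]
\end{proof}

For instance $q=0$ yields, for all $r\ge1$ prime to $6$,
\[\frac{(1-y^{r+1})(1-y^{r+5})(1-y^{r+7})(1-y^{r+11})}{(1-y^2)(1-y^6)(1-y^8)(1-y^{12})}
=\sum_{\substack{a,b,c,d\ge0\\2a+3b+4c+2d\le r}}y^{2a+6b+12c+8d}.\]
Thus the graded Catalan number of $F_4$ counts the lattice points of the dilated alcove by a linear statistic. Such formulas at $q=0$ are discussed by Armstrong~\cite[Section 11.3]{Ar}, and we claim no novelty for them in rank $2$.

\section{Final remarks}

We have not obtained an analogue of Theorem 8 in types $D$ and $E$.

The nonnegativity of the $\omega_{kj}$ in Theorem 6 was found case by case. Their sums are $h$, $50$ and $1350$. In each case this is $n!\,h^n/|W|$, the number of shortest factorizations of a Coxeter element into reflections. A pair of statistics on these factorizations might give a uniform proof.

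Finally, Theorems 4, 5 and 7 concern identities in which the evaluation points do not depend on $r$. They do not exclude a specialization built for one value of $r$.

\begin{thebibliography}{99}
\bibitem{Ar} D. Armstrong, \textit{Lattice points and rational $q$-Catalan numbers}, arXiv:2403.06318.
\bibitem{ARR} D. Armstrong, V. Reiner, B. Rhoades, \textit{Parking spaces}, Adv. Math. 269 (2015), 647--706.
\bibitem{At} C. A. Athanasiadis, \textit{On a refinement of the generalized Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. 357 (2005), 179--196.
\bibitem{Ci} J. Cigler, \textit{Some remarks about $q$-Narayana polynomials for $q=-1$}, arXiv:2603.04137.
\bibitem{FR} S. Fomin, N. Reading, \textit{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. (2005), 2709--2757.
\bibitem{Ha} M. Haiman, \textit{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. 3 (1994), 17--76.
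\bibitem{Hu} J. E. Humphreys, \textit{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem{La} M. Lassalle, \textit{Narayana polynomials and Hall-Littlewood symmetric functions}, arXiv:1112.0156.
\bibitem{La2} M. Lassalle, \textit{Some conjectures for Macdonald polynomials of type $B$, $C$, $D$}, S\'em. Lothar. Combin. 52 (2005), B52h.
\bibitem{Ma} I. G. Macdonald, \textit{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{Ma2} I. G. Macdonald, \textit{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000), B45a.
\bibitem{RS} V. Reiner, A. V. Shepler, \textit{Invariant derivations and differential forms for reflection groups}, Proc. London Math. Soc. 119 (2019), arXiv:1612.01031.
\bibitem{RSS} V. Reiner, A. V. Shepler, E. Sommers, \textit{Invariant theory for coincidental complex reflection groups}, arXiv:1908.02663.
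\bibitem{RSW} V. Reiner, D. Stanton, D. White, \textit{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A 108 (2004), 17--50.
\bibitem{Sol} L. Solomon, \textit{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963), 57--64.
\bibitem{So} E. Sommers, \textit{A family of affine Weyl group representations}, Transform. Groups 2 (1997), 375--390.
\end{thebibliography}

\end{document}
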